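\documentclass[a4paper, reqno]{amsart}
\usepackage{amssymb, a4wide, amsmath, amsfonts}
\usepackage{enumitem}
\usepackage{mathrsfs}
\usepackage[colorlinks, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BO}{B^\alpha_{\Phi_\beta,q}}
\newcommand{\BOrp}{\mathscr{B}^\alpha_{\Phi_\beta,q}}
\newcommand{\Cs}{\mathcal{C}^\sigma}
\newcommand{\Pk}{\mathcal{P}_k}
\newcommand{\hn}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1 \vert\kern-0.25ex\vert\kern-0.25ex\vert}}

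\begin{document}

\title[Sharp uniqueness for equations driven by Besov-Orlicz paths]{Sharp uniqueness for differential equations driven by Besov-Orlicz paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Differential equations driven by rough paths of exponential Besov-Orlicz regularity
\[B^\alpha_{\Phi_\beta,q}\quad\mbox{for}\quad \alpha\in(0,1),\quad \beta\in(0,\infty],\quad\mbox{and}\quad q\in(0,\infty]\]
are solved for vector fields of the critical H\"older-Zygmund regularity $1/\alpha$, weakened by a logarithmic factor. An explicit Osgood-type condition on this factor, which depends on all three parameters, is shown to be necessary and sufficient for uniqueness. The solution has the regularity of the driver and, under the condition, depends on it continuously. This sharpens a theorem of \v{C}oupek, Hendrych, and Slav\'ik, in which $\alpha\in(1/3,1/2]$ and the vector field is of class $C^3_b$, and it goes beyond Davie's borderline uniqueness theorem. In particular, almost every Brownian rough path gives uniqueness simultaneously for all bounded continuous vector fields whose third differences are $O(|h|^2\log\log(1/|h|))$.
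\end{abstract}

\maketitle

\section{Introduction}

The rough differential equation (RDE)
\begin{equation}\label{eq:rde}
	\dd Y_t=f(Y_t)\dd\X_t,\quad Y_0=y,
\end{equation}
is well-posed when the smoothness of $f$ compensates for the roughness of $\X$. For a driver of finite $p$-variation, Lyons \cite{Lyo98} proved uniqueness if $f$ is of H\"older class $C^\gamma$ with $\gamma>p$. For $p<3$, Davie \cite{Dav08} reached $\gamma=p$ and showed that uniqueness can fail for every $\gamma\in(1,p)$. He also observed that at $\gamma=p$ the driver may miss finite $p$-variation by an iterated logarithm, which admits Brownian motion with $f\in C^2$. The borderline theorem is extended to geometric rough paths of any order in \cite[Section 10.5]{FriVic10}.

Many stochastic processes are described more accurately by the exponential Besov-Orlicz spaces $\BO$, where $\Phi_\beta(x)\sim\mathrm{e}^{x^\beta}-1$, than by H\"older or variation norms. Brownian paths lie in $B^{1/2}_{\Phi_2,\infty}$ \cite{Cie93}, and Hermite processes lead to other values of $\alpha$ and $\beta$ \cite{CouOnd24}. \v{C}oupek, Hendrych, and Slav\'ik developed rough path analysis in this scale. Their main result \cite[Theorem 5.2]{CHS24} is that \eqref{eq:rde} has a unique solution of $\BO$-regularity if $\alpha\in(1/3,1/2]$ and $f\in C^3_b$. The ordinary Besov scale is treated in \cite{ProTra16,FriSee22,FKZ24}, and a time-weighted version in \cite{Gup26}. The theory of Friz and Seeger \cite{FriSee22} covers every $\alpha\in(0,1)$ and gives Lipschitz estimates, but, apart from some endpoint cases with small $q$, it asks for $f\in C^\gamma$ with $\gamma>1/\alpha$.

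In this article, we find the threshold for uniqueness in the Besov-Orlicz scale. Let $\alpha\in(0,1)$ and $\beta,q\in(0,\infty]$, and put $p=1/\alpha$. We consider bounded continuous vector fields whose differences of order $\lfloor p\rfloor+1$ with a small step $h$ are bounded by a multiple of
\[
	|h|^{p}\Big(\log\frac1{|h|}\Big)^{\min\{1,p/q\}}\,w\Big(\log\log\frac1{|h|}\Big),
\]
where $w\geq1$ is nondecreasing and doubling. Our main result, Theorem \ref{thm:main}, says that \eqref{eq:rde} always has a solution of $\BO$-regularity, and that the solution is unique for all such $f$ and all Besov-Orlicz rough paths $\X$ \emph{if and only if}
\begin{equation}\label{eq:osgood}
	\sum_{j\geq2}\Big(w(j)\,(\log j)^{p/\beta}\Big)^{-\frac1{1+p/q}}=\infty .\tag{O}
\end{equation}
For $\alpha\leq1/3$ the rough paths are taken to be weakly geometric; for $\alpha>1/3$ they are arbitrary, as in \cite{CHS24}. For example, the modulus
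\[
	|h|^{p}\Big(\log\frac1{|h|}\Big)^{\min\{1,p/q\}}\Big(\log\log\frac1{|h|}\Big)^{1+p/q}\Big(\log\log\log\frac1{|h|}\Big)^{\lambda}
\]
guarantees uniqueness exactly when $\lambda\leq1+p/q-p/\beta$.

Condition \eqref{eq:osgood} always holds for $w\equiv1$. Thus the H\"older-Zygmund class of order $1/\alpha$ suffices for every $\beta$ and $q$, although the drivers need not have finite $p$-variation. For $\alpha$-H\"older rough paths, i.e.\ for $\beta=q=\infty$, the condition is $\sum_j1/w(j)=\infty$. Its sufficiency in this case parallels Davie's observation \cite[Remark 5]{Dav08}, with the iterated logarithm moved from the driver to the vector field, but we know of no earlier necessity result of this precision even here. For Brownian motion, Corollary \ref{cor:bm} enlarges Davie's class of vector fields. All these statements concern uniqueness for every $f$ at once. For one fixed elliptic $f$ and fractional Brownian noise, uniqueness in a probabilistic sense holds under less regularity \cite{MatMay23}, which is a different question. A sharp Osgood criterion for a particular reflected equation was obtained by Gassiat \cite{Gas21}.

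We begin with the function spaces in Section \ref{sec:prelim} and with an estimate of oscillations of Besov-Orlicz paths in Section \ref{sec:BO}. Rough paths and their Euler maps are discussed in Section \ref{sec:rp}. In Section \ref{sec:rde}, we state the main result and prove its positive part. The plan of bounding from below the time that two solutions need to separate is that of Osgood \cite{Osg98} and of Davie \cite[Theorem 3.6]{Dav08}. To carry it out, we smooth the vector field at a scale adapted to the time step and to the Besov-Orlicz norm of the driver. Necessity is proved in Section \ref{sec:sharp}. As in Davie's examples, one component of the solution is amplified by oscillations of the driver. To reach the threshold, we make many scales act at the same time by nesting loops of trivial signature.

\section{Preliminaries: Orlicz and H\"older-Zygmund spaces}
\label{sec:prelim}

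\subsection{Basic notation}

We work on $[0,1]$; a linear change of time gives the results on $[0,T]$. Throughout, $\alpha\in(0,1)$ and $\beta,q\in(0,\infty]$ are fixed, $1/\infty=0$, and
\[
	p=\frac1\alpha,\qquad N=\lfloor p\rfloor,\qquad \nu=\min\Big\{1,\frac pq\Big\},\qquad \mu=\frac1{1+p/q}.
\]
We write $A\lesssim B$ if $A\leq CB$ for a constant $C$, and $A\asymp B$ if also $B\lesssim A$. The norm of $C^l_b$ is denoted by $\|\cdot\|_{C^l}$, and $\Delta_hf=f(\cdot+h)-f$. We use repeatedly that convolution with a geometrically decaying sequence is bounded on $\ell^e$ for every $e\in(0,\infty]$.

\subsection{Exponential Orlicz spaces}

Functions on subintervals of $[0,1]$ are extended by zero, and we set
\[
	\|u\|_{\Phi_\beta}=\sup_{r\geq1}r^{-1/\beta}\|u\|_{L^r([0,1])}.
\]
For $\beta<\infty$, this norm is equivalent to the Luxemburg norm of $L^{\Phi_\beta}$; see \cite[Theorem 3.4]{Cie93} and \cite[Section 2.3]{CHS24}. For $\beta=\infty$, it is the $L^\infty$-norm. Directly from the definition,
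\begin{equation}\label{eq:orlicz}
	\big\||u|^l\big\|_{\Phi_{\beta/l}}\lesssim\|u\|_{\Phi_\beta}^l\quad(l\geq1),\qquad
	\|\mathbf 1_A\|_{\Phi_\beta}\lesssim\big(\log(\mathrm e/|A|)\big)^{-1/\beta}.
\end{equation}

\subsection{H\"older-Zygmund spaces with a logarithmic factor}

Fix a nondecreasing $w:[1,\infty)\to[1,\infty)$ with $w(2x)\lesssim w(x)$, and put
\[
	\ell(x)=x^\nu w(1+\log x)\quad(x\geq1),\qquad \sigma(\eps)=\eps^p\,\ell\big(1+\log(1/\eps)\big)\quad(0<\eps\leq1).
\]
The function $\ell$ is also nondecreasing and doubling. In particular, $w$ and $\ell$ grow at most polynomially.

\begin{definition}
	The space $\Cs=\Cs(\R^m;\R^{m\times n})$ consists of the continuous $f:\R^m\to\R^{m\times n}$ with
	\[
		\|f\|_{\Cs}=\|f\|_\infty+\sup_{0<|h|\leq1}\frac{\|\Delta_h^{N+1}f\|_\infty}{\sigma(|h|)}<\infty.
	\]
\end{definition}

This space contains the H\"older-Zygmund space $B^p_{\infty,\infty}$, and hence $C^3_b$ when $p<3$. The following description is standard.

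\begin{lemma}\label{lem:series}
	A function $f$ belongs to $\Cs$ if and only if $f=\sum_{i\geq0}F_i$ with smooth $F_i$ that satisfy $\|F_i\|_{C^l}\leq C_l2^{il}\sigma(2^{-i})$ for all $i,l\geq0$. One can take $C_l\lesssim_l\|f\|_{\Cs}$, and conversely $\|f\|_{\Cs}\lesssim C_0+C_{N+1}$.
\end{lemma}

\begin{proof}
	Let $\chi$ be a smooth probability density supported in the unit ball, and let
	\[
		S_if=f+(-1)^N\int\Delta^{N+1}_{2^{-i}z}f\,\chi(z)\dd z.
	\]
	Then $S_i$ is convolution with a fixed test function rescaled to size $2^{-i}$, and $\|f-S_if\|_\infty\lesssim\sigma(2^{-i})\|f\|_{\Cs}$. Take $F_0=S_0^2f$ and $F_i=S_i^2f-S_{i-1}^2f=(S_i+S_{i-1})(S_i-S_{i-1})f$, and put the derivatives on the first factor. Conversely, sum the bounds $\|\Delta_h^{N+1}F_i\|_\infty\lesssim\sigma(2^{-i})\min\{1,2^i|h|\}^{N+1}$, using $0<p<N+1$.
\end{proof}

For $f\in\Cs$ and $\eps\in(0,1]$, set $f^\eps=\sum_{2^{-i}\geq\eps}F_i$. These functions are smooth and bounded in $\Cs$ uniformly in $\eps$. Summing the bounds of Lemma \ref{lem:series} gives, for integers $l\geq0$,
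\begin{alignat}{2}
	\|f^\eps\|_{C^l}&\lesssim1+\eps^{\gamma-l}&\quad&\text{if }\gamma<p,\label{eq:f1}\\
	\|f^\eps\|_{C^l}&\lesssim\eps^{-l}\sigma(\eps)&&\text{if }l>p,\label{eq:f2}\\
	\|f^\eps-f^{\eps'}\|_{C^l}&\lesssim\eps^{-l}\sigma(\eps)&&\text{if }\eps'\asymp\eps,\label{eq:f3}\\
	\|f-f^\eps\|_{C^l}&\lesssim\eps^{-l}\sigma(\eps)&&\text{if }l<p.\label{eq:f4}
\end{alignat}
In particular, $f\in C^1_b\cap C_b^{N-1}$.

\section{Exponential Besov-Orlicz spaces}
\label{sec:BO}

Let $x$ be a continuous path in a metric space with distance $d$. We set
\[
	\omega(x,\tau)=\sup_{0\leq h\leq\tau}\|d(x_\cdot,x_{\cdot+h})\|_{\Phi_\beta},\qquad u_k=2^{k\alpha}\omega(x,2^{-k}),\qquad [x]_{\BO}=\|(u_k)_{k\geq0}\|_{\ell^q},
\]
and write $x\in\BO$ if $[x]_{\BO}<\infty$. As $\omega(x,\cdot)$ is nondecreasing and $\omega(x,2\tau)\leq2\omega(x,\tau)$, this quantity is equivalent to the integral seminorm used in \cite{CHS24}. For two-parameter maps $\varXi$ and $\gamma>0$, the space $B^{\gamma;2}_{\Phi_\beta,q}$ is defined in the same way, with $\gamma$ and $|\varXi_{\cdot,\cdot+h}|$ in place of $\alpha$ and $d(x_\cdot,x_{\cdot+h})$.

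Given $x\in\BO$ and $\theta\in(0,\alpha/2]$, define
\begin{equation}\label{eq:ak}
	a_k=2^{-\theta k}+\sum_{i\geq0}2^{-\theta|k-i|}u_i,\qquad k\geq0.
\end{equation}
Then $\|a\|_{\ell^q}\lesssim1+[x]_{\BO}$, $a_{k+1}\asymp a_k$, and $a_k\geq2^{-\theta k}$. For an interval $I$, let $\rho_I=\sup_{s,t\in I}d(x_s,x_t)$. The next lemma is a chaining estimate in the manner of \cite{GRR70}; see \cite[Theorem 1.1]{FKZ24} for a related bound on local variation. What matters for us is the dependence on $r$.

\begin{lemma}\label{lem:osc}
	Let $\mathcal P$ be a family of nonoverlapping subintervals of $[0,1]$ of a common length $h\in(2^{-k-1},2^{-k}]$. Then, for every $r\geq2p$,
	\[
		\Big(2^{-k}\sum_{I\in\mathcal P}\rho_I^r\Big)^{1/r}\leq8\,r^{1/\beta}2^{-k\alpha}a_k.
	\]
	In particular, $\rho_I\lesssim(1+k)^{1/\beta}2^{-k\alpha}a_k$, and $x$ is H\"older continuous of every order less than $\alpha$.
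\end{lemma}

\begin{proof}
	For $I\in\mathcal P$ and $i\geq0$, divide $I$ into $2^i$ equal intervals $I'$ and put
	\[
		m_i(I)^r=\sum_{I'}|I'|^{-2}\iint_{I'\times I'}d(x_u,x_v)^r\dd u\dd v.
	\]
	Given $t\in I$, choose nested intervals $I=I_0\supset I_1\supset\cdots$ from these divisions that contain $t$, and independent random points $U_i$ uniform on $I_i$. By Jensen's inequality, $\mathsf E\,d(x_{U_i},x_{U_{i+1}})\leq2m_i(I)$. By continuity, $\mathsf E\,d(x_{U_0},x_t)\leq2\sum_im_i(I)$. Hence $\rho_I\leq4\sum_im_i(I)$. Moreover,
	\[
		\sum_{I\in\mathcal P}m_i(I)^r\leq2\Big(\frac{2^i}h\Big)^2\int_0^{h2^{-i}}\|d(x_\cdot,x_{\cdot+v})\|_{L^r}^r\dd v\leq2^{k+i+2}\big(r^{1/\beta}2^{-(k+i)\alpha}u_{k+i}\big)^r.
	\]
	The first claim follows from Minkowski's inequality, because $2^{(i+2)/r}\leq2\cdot2^{i\alpha/2}$ and $\sum_i2^{-i\alpha/2}u_{k+i}\leq a_k$. For the second, take a single interval and $r=2p+k$.
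\end{proof}

\section{Exponential Besov-Orlicz rough paths}
\label{sec:rp}

\subsection{The space of rough paths}

Let $T_1^{(N)}(\R^n)$ be the group of truncated tensors $\ba=(1,\ba^{(1)},\dots,\ba^{(N)})$ under the product $\otimes$. The truncated signatures of piecewise linear paths form a subgroup $G^{(N)}(\R^n)$, which is nilpotent of step $N$; see \cite[Chapter 7]{FriVic10}. We write
\[
	\G=T_1^{(N)}(\R^n)\quad\text{if }N\leq2,\qquad\G=G^{(N)}(\R^n)\quad\text{if }N\geq3.
\]
The functional $|\ba|_*=\max_{1\leq l\leq N}(l!\,|\ba^{(l)}|)^{1/l}$ is subadditive by the binomial theorem. Put $\hn{\ba}=\frac12(|\ba|_*+|\ba^{-1}|_*)\asymp|\ba|_*$, and equip $\G$ with the metric $d(\ba,\bb)=\hn{\ba^{-1}\otimes\bb}$.

\begin{definition}
	An \emph{exponential Besov-Orlicz rough path} is a family $\X_{s,t}=\x_s^{-1}\otimes\x_t$, where $\x:[0,1]\to\G$ is continuous and $[\x]_{\BO}<\infty$. The set of all such $\X$ is denoted by $\BOrp$.
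\end{definition}

For $\alpha\in(1/3,1/2]$ and $\beta<\infty$, these are the rough paths of \cite{CHS24}, by Proposition 4.5 there. For $\alpha>1/2$, they are simply paths in $\BO$. We write $X$ for the first level of $\x$, and $\X_I=\X_{s,t}$ if $I=[s,t]$.

\subsection{Brownian motion as an exponential Besov-Orlicz rough path}

The following statement is proved for scalar Brownian motion in \cite[Section 4.2]{CHS24}, and with $L^r$ in place of $L^{\Phi_2}$ in \cite{FriSee22}.

\begin{proposition}\label{prop:bm}
	The It\^o and Stratonovich lifts of Brownian motion in $\R^n$ belong to $\mathscr B^{1/2}_{\Phi_2,\infty}$ almost surely.
\end{proposition}

\begin{proof}
	For the Stratonovich lift, let $\xi_{k,i}=2^{k/2}\rho_{[i2^{-k},(i+1)2^{-k}]}$, $0\leq i<2^k$. For fixed $k$ these variables are independent. Their common law does not depend on $k$ and has a Gaussian tail \cite[Corollary 13.14]{FriVic10}. For small $c>0$, the average $2^{-k}\sum_i\exp(c\xi_{k,i}^2)$ therefore has constant mean and variance $O(2^{-k})$. By the Borel--Cantelli lemma, it is almost surely bounded in $k$. Hence $(2^{-k}\sum_i\xi_{k,i}^r)^{1/r}\lesssim\sqrt r$ for all $k$ and $r\geq1$, with a random constant. An interval of length at most $2^{-k}$ is covered by two adjacent dyadic intervals of length $2^{-k}$, so $\omega(\x,2^{-k})\lesssim2^{-k/2}$. The It\^o lift differs by $\frac12(t-s)\mathrm{Id}$ on the second level, which preserves this bound.
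\end{proof}

\subsection{Euler maps}

Let $g\in C_b^{N-1}(\R^m;\R^{m\times n})$ have columns $g_1,\dots,g_n$. For nonempty words $v$ in $1,\dots,n$, define recursively $g_{iv}=(Dg_v)g_i$. The \emph{Euler map} of $\ba\in\G$ is
\[
	E^g_\ba(y)=y+\sum_{1\leq|v|\leq N}g_v(y)\,\ba^v,
\]
where $\ba^v$ are the coordinates of $\ba$. Note that $g_v$ is a sum of products of $|v|$ derivatives of $g$ whose orders add up to $|v|-1$. Put $N^*=N(N+3)$.

\begin{lemma}\label{lem:euler}
	Let $\ba,\bb\in\G$ with $\hn\ba,\hn\bb\leq\rho$. The constants below depend only on $N,m,n$, and $C_0$.
	\begin{enumerate}[label=\roman*)]
		\item If $g\in C_b^\infty$ and $\|g\|_\infty\leq C_0$, then
		\begin{alignat}{2}
			\|D^i(E^g_\ba-\mathrm{id})\|_\infty&\lesssim\sum_{l=1}^N\rho^l\|g\|_{C^{l-1+i}},&\quad&i=0,1,2,\label{eq:e1}\\
			\|D^i(E^g_\bb\circ E^g_\ba-E^g_{\ba\otimes\bb})\|_\infty&\lesssim\sum_{l=N+1}^{N^*}\rho^l\|g\|_{C^{l-1+i}},&&i=0,1.\label{eq:e2}
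		\end{alignat}
		\item Let $i\in\{0,1\}$. If $\|g\|_{C^l}+\|\tilde g\|_{C^l}\leq C_0\eps^{-l}$ and $\|g-\tilde g\|_{C^l}\leq\eta\eps^{-l}$ for $l\leq N-1+i$, then
		\begin{equation}\label{eq:e3}
			\|D^i(E^g_\ba-E^{\tilde g}_\ba)\|_\infty\lesssim\eta\,\eps^{1-i}\sum_{l=1}^N(\rho/\eps)^l.
		\end{equation}
	\end{enumerate}
\end{lemma}

\begin{proof}
	The Landau--Kolmogorov inequality states that $\|g\|_{C^j}\lesssim\|g\|_\infty^{1-j/l}\|g\|_{C^l}^{j/l}$ for $0\leq j\leq l$. So a product of derivatives of $g$ of total order $l$, evaluated at arbitrary points, is bounded by a multiple of $\|g\|_{C^l}$. This gives \eqref{eq:e1}. Estimate \eqref{eq:e3} follows by replacing the factors of $D^ig_v$ one at a time.

	For \eqref{eq:e2}, let $\ba_\lambda=(1,\lambda\ba^{(1)},\dots,\lambda^N\ba^{(N)})$ and
	\[
		\Theta(\lambda,y)=E^g_{\bb_\lambda}\big(E^g_{\ba_\lambda}(y)\big)-E^g_{(\ba\otimes\bb)_\lambda}(y).
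	\]
	We claim that $\Theta(\lambda,y)=O(\lambda^{N+1})$ as $\lambda\to0$. This is clear for $N=1$. For $N=2$, it follows from $g_{ij}=(Dg_j)g_i$ and $(\ba\otimes\bb)^{ij}=\ba^{ij}+\bb^{ij}+\ba^i\bb^j$. For $N\geq3$, choose piecewise linear paths with signatures $\ba$ and $\bb$. By Taylor's formula, the solution maps of the ordinary differential equation driven by $\lambda$ times these paths, and by $\lambda$ times their concatenation, agree with the three Euler maps up to $O(\lambda^{N+1})$. The solution maps compose exactly, so the claim follows.

	Consequently, $|D_y^i\Theta(1,y)|\leq\sup_{\lambda\in[0,1]}|\partial_\lambda^{N+1}D^i_y\Theta(\lambda,y)|$. Polynomials of degree $N$ in $\lambda$ do not contribute, so only the terms $g_v(E^g_{\ba_\lambda}(y))\lambda^{|v|}\bb^v$ remain. By the chain rule, $\partial_\lambda^{N+1}D_y^i$ of such a term is a sum of products of the following form: a constant, the power $\lambda^{l-N-1}$, coordinates of $\ba$ and $\bb$ of total degree $l$, and derivatives of $g$ of total order $l-1+i$. Here $N+1\leq l\leq N^*$. Each product is bounded by a multiple of $\rho^l\|g\|_{C^{l-1+i}}$.
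\end{proof}

\section{Rough differential equations with critical vector fields}
\label{sec:rde}

We use Davie's notion of solution \cite{Dav08}, which involves only $N-1$ derivatives of $f$.

\begin{definition}\label{def:sol}
	Let $\X\in\BOrp$ and $f\in\Cs$, and let $J\subseteq[0,1]$ be a compact interval. A continuous $Y:J\to\R^m$ is a \emph{solution on $J$} if
	\[
		\sup\big\{|Y_t-E^f_{\X_{s,t}}(Y_s)|:\ s,t\in J,\ 0\leq t-s\leq h\big\}=o(h)\quad\text{as }h\to0.
	\]
	A solution to \eqref{eq:rde} is a solution on $[0,1]$ with $Y_0=y$.
\end{definition}

\begin{theorem}\label{thm:main}
	Let $\alpha\in(0,1)$ and $\beta,q\in(0,\infty]$, and let $w$ and $\sigma$ be as in Section \ref{sec:prelim}.
	\begin{enumerate}[label=\roman*)]
		\item For all $\X\in\BOrp$, $f\in\Cs$, and $y\in\R^m$, RDE \eqref{eq:rde} has a solution. Every solution $Y$ belongs to $\BO$ and, for $2\leq l\leq N$, the map
		\[
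			(s,t)\mapsto Y_t-Y_s-\sum_{1\leq|v|<l}f_v(Y_s)\X^v_{s,t}
		\]
		belongs to $B^{l\alpha;2}_{\Phi_{\beta/l},q/l}$.
		\item If \eqref{eq:osgood} holds, the solution is unique. Moreover, suppose that $y^i\to y$, that $\sup_i[\x^i]_{\BO}<\infty$, that $\X^i\to\X$ uniformly, and that $[X^i-X]_{\BO}\to0$. Then the corresponding solutions satisfy $\|Y^i-Y\|_\infty+[Y^i-Y]_{\BO}\to0$.
		\item If \eqref{eq:osgood} fails, there are a weakly geometric $\X\in\BOrp$ over $\R^2$ and $f\in\Cs(\R^3;\R^{3\times2})$ for which \eqref{eq:rde} with $y=0$ has two different solutions.
	\end{enumerate}
\end{theorem}

For $N=2$ and $f\in C^3_b$, part i) shows that $(Y,f(Y))$ is a controlled rough path in the sense of \cite{CHS24}. The increments of the rough integral $\int f(Y)\dd\X$ constructed there equal $E^f_{\X_{s,t}}(Y_s)-Y_s+o(t-s)$ uniformly. Hence, for such controlled paths, Definition \ref{def:sol} is equivalent to the integral equation, and parts i) and ii) contain \cite[Theorem 5.2]{CHS24}.

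Taking $w(x)=x$ and using Proposition \ref{prop:bm}, we obtain the following.

\begin{corollary}\label{cor:bm}
	Let $\X$ be the It\^o or Stratonovich Brownian rough path over $\R^n$. Outside one null set, the following holds for all $m$, all $y\in\R^m$, and all bounded continuous $f$ with $\|\Delta_h^3f\|_\infty=O(|h|^2\log\log(1/|h|))$ as $h\to0$: RDE \eqref{eq:rde} has a unique solution, and this solution lies in $B^{1/2}_{\Phi_2,\infty}$.
\end{corollary}

The necessity in Theorem \ref{thm:main} refers to the whole class $\BOrp$; we do not claim that Corollary \ref{cor:bm} is optimal for Brownian motion.

The proof of parts i) and ii) needs three auxiliary results. In the rest of this section, constants depend only on $\alpha,\beta,q,w,m,n$, and an upper bound for $[\x]_{\BO}+\|f\|_{\Cs}$. Put
\[
	\kappa=\frac{(N+1)\alpha-1}3\in\Big(0,\frac\alpha3\Big],\qquad\varphi(\tau)=\tau\big(\log(\mathrm e/\tau)\big)^{p/\beta}.
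\]
Let $a_k$ be given by \eqref{eq:ak} for the path $\x$, with $\theta$ to be fixed in Lemma \ref{lem:step}.

Consider an interval $J\subseteq[0,1]$ with $2^{-k_0-1}<|J|\leq2^{-k_0}$. For $k\geq k_0$, let $\Pk$ be the division of $J$ into $2^{k-k_0}$ equal intervals, and set
\[
	r=k_0+\max\{2p,N^*\},\qquad\eps_k=c\,r^{1/\beta}2^{-k\alpha}a_k.
\]
Since $r\lesssim1+k$, we can choose $c>0$ independently of $J$ so that $\eps_k\leq1$. For $I\in\Pk$ with left and right halves $I_-,I_+\in\mathcal P_{k+1}$, define
\[
	\Psi_I=E^{f^{\eps_k}}_{\X_I},\qquad\Theta_I=\Psi_{I_+}\circ\Psi_{I_-}-\Psi_I.
\]

\begin{lemma}\label{lem:step}
	If $\theta$ is small enough, depending only on $\alpha$, then for $k\geq k_0$ and $I\in\Pk$,
	\begin{gather}
		\|D\Psi_I-\mathrm{Id}\|_\infty\lesssim2^{-k\kappa},\qquad\|D^2\Psi_I\|_\infty\lesssim2^{k\kappa},\label{eq:s1}\\
		\|\Psi_I-E^f_{\X_I}\|_\infty+\|\Theta_I\|_\infty\lesssim2^{-k(1+2\kappa)},\label{eq:s2}\\
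		\sum_{I\in\Pk}\|D\Theta_I\|_\infty\lesssim\varphi(|J|)\,\ell(1+k)\,a_k^p.\label{eq:s3}
	\end{gather}
\end{lemma}

\begin{proof}
	Write $h=2^{-k}$, $\eps=\eps_k\asymp\eps_{k+1}$, and $\xi_I=1+(\rho_I/\eps)^{N^*}$. By \eqref{eq:ak} and Lemma \ref{lem:osc},
	\begin{equation}\label{eq:sizes}
		h^{\alpha+\theta}\lesssim\eps\lesssim h^{\alpha-\theta},\qquad\rho_I\lesssim h^{\alpha-\theta},\qquad\xi_I\lesssim h^{-2N^*\theta}.
	\end{equation}
	From \eqref{eq:e1} and \eqref{eq:f1} with $\gamma=1$, we get
	\[
		\|D\Psi_I-\mathrm{Id}\|_\infty\lesssim\eps\xi_I,\qquad\|D^2\Psi_I\|_\infty\lesssim\xi_I.
	\]
	With $g=f^{\eps_{k+1}}$, we split
	\[
		\Theta_I=\big(E^g_{\X_{I_+}}\circ E^g_{\X_{I_-}}-E^g_{\X_I}\big)+\big(E^g_{\X_I}-\Psi_I\big).
	\]
	By \eqref{eq:e2} and \eqref{eq:f1} with $\gamma=N-\theta$, the first bracket is $O(\eps^{N+1-\theta}\xi_I)$. By \eqref{eq:e2} and \eqref{eq:f2}, its derivative is $O(\sigma(\eps)\xi_I)$. By \eqref{eq:e3} and \eqref{eq:f3}, the second bracket is $O(\eps\sigma(\eps)\xi_I)$ and its derivative is $O(\sigma(\eps)\xi_I)$. Likewise, \eqref{eq:e3} and \eqref{eq:f4} give $\|\Psi_I-E^f_{\X_I}\|_\infty\lesssim\eps\sigma(\eps)\xi_I$.

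	Now $\eps\sigma(\eps)\lesssim\eps^{N+1-\theta}$, $(N+1)\alpha=1+3\kappa$, and $\kappa<\alpha$. So \eqref{eq:s1} and \eqref{eq:s2} follow from \eqref{eq:sizes} for small $\theta$.

	It remains to sum the bound $\|D\Theta_I\|_\infty\lesssim\sigma(\eps)\xi_I$. By Jensen's inequality, Lemma \ref{lem:osc}, and $k_0\leq r$,
	\[
		2^{k_0-k}\sum_{I\in\Pk}(\rho_I/\eps)^{N^*}\leq\Big(2^{k_0-k}\sum_{I\in\Pk}(\rho_I/\eps)^r\Big)^{N^*/r}\leq\big(2^{k_0/r}\,8/c\big)^{N^*}\lesssim1.
	\]
	Thus $\sum_I\xi_I\lesssim2^{k-k_0}$. Since $\ell$ is doubling, \eqref{eq:sizes} gives $\sigma(\eps)\lesssim r^{p/\beta}2^{-k}a_k^p\,\ell(1+k)$. Finally, $2^{-k_0}r^{p/\beta}\asymp\varphi(|J|)$, and \eqref{eq:s3} follows.
\end{proof}

For a solution $Y$ on $J$ and $I=[s,t]\in\Pk$, let $R_I=Y_t-\Psi_I(Y_s)$. With $z=\Psi_{I_-}(Y_s)$, we have the identity
\begin{equation}\label{eq:rec}
	R_I=R_{I_+}+\big[\Psi_{I_+}(z+R_{I_-})-\Psi_{I_+}(z)\big]+\Theta_I(Y_s).
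\end{equation}

\begin{lemma}\label{lem:apriori}
	Every solution $Y$ on $J$ satisfies $|R_I|\lesssim2^{-k(1+2\kappa)}$ for $I\in\Pk$, and
	\begin{equation}\label{eq:apriori}
		|Y_t-E^f_{\X_{s,t}}(Y_s)|\lesssim(t-s)^{1+2\kappa},\qquad s\leq t\text{ in }J.
	\end{equation}
\end{lemma}

\begin{proof}
	Let $e_k=2^k\max_{I\in\Pk}|R_I|$. Definition \ref{def:sol} and \eqref{eq:s2} give $e_k\to0$. From \eqref{eq:rec}, \eqref{eq:s1}, and \eqref{eq:s2},
	\[
		e_k\leq(1+C2^{-k\kappa})e_{k+1}+C2^{-2k\kappa}.
	\]
	Iterating, we get $e_k\lesssim2^{-2k\kappa}$. For \eqref{eq:apriori}, apply this on the interval $[s,t]$ with $k=k_0$, and use \eqref{eq:s2}.
\end{proof}

The central estimate says that the distance between two solutions, down to the resolution $2^{-\kappa L}$, is affected only by the first $L$ dyadic time scales.

\begin{proposition}\label{prop:key}
	Let $Y$ and $\tilde Y$ be solutions on $[0,1]$, let $L\in\mathbb N$, and put $Z_t=|Y_t-\tilde Y_t|+2^{-\kappa L}$. Then, for $s<t$,
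	\[
		Z_t\leq Z_s\exp\Big(C+C\varphi(t-s)\sum_{k<L}\ell(1+k)a_k^p\Big).
	\]
\end{proposition}

\begin{proof}
	Take $J=[s,t]$. For $I\in\Pk$ with left endpoint $s'$, define $Q_I=|R_I-\tilde R_I|/Z_{s'}$, and abbreviate $Q_\pm=Q_{I_\pm}$. Any $C^2$ map $\Psi$ satisfies
	\[
		|\Psi(z+R)-\Psi(z)-\Psi(\tilde z+\tilde R)+\Psi(\tilde z)|\leq\|D\Psi\|_\infty|R-\tilde R|+\|D^2\Psi\|_\infty|\tilde R|\,|z-\tilde z|.
	\]
	We subtract the identities \eqref{eq:rec} for $Y$ and $\tilde Y$ and apply this inequality, \eqref{eq:s1}, and Lemma \ref{lem:apriori}. This gives
	\[
		|R_I-\tilde R_I|\leq|R_{I_+}-\tilde R_{I_+}|+(1+\zeta_k)|R_{I_-}-\tilde R_{I_-}|+\eta_IZ_{s'},
	\]
	where $\zeta_k=C2^{-k\kappa}$ and $\eta_I=C2^{-k(1+\kappa)}+\|D\Theta_I\|_\infty$. At the midpoint $u$ of $I$, \eqref{eq:s1} gives $Z_u\leq(1+\zeta_k+Q_-)Z_{s'}$. Therefore
	\[
		Q_I\leq(1+\zeta_k)(Q_++Q_-+Q_+Q_-)+\eta_I.
	\]
	By Bernoulli's inequality,
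	\[
		1+Q_I\leq\big((1+Q_+)(1+Q_-)\big)^{1+\zeta_k}(1+\eta_I).
	\]
	Hence, by \eqref{eq:s3}, the sums $\Sigma_k=\sum_{I\in\Pk}\log(1+Q_I)$ satisfy
	\[
		\Sigma_k\leq(1+\zeta_k)\Sigma_{k+1}+C2^{-k\kappa}+C\varphi(t-s)\ell(1+k)a_k^p.
	\]
	At the level $k_1=\max\{k_0,L\}$, Lemma \ref{lem:apriori} and $Z\geq2^{-\kappa L}$ give $\Sigma_{k_1}\lesssim2^{k_1}2^{-k_1(1+2\kappa)}2^{\kappa L}\leq1$. Since $\prod_k(1+\zeta_k)\lesssim1$, we obtain
	\[
		\log(1+Q_J)=\Sigma_{k_0}\lesssim1+\varphi(t-s)\sum_{k<L}\ell(1+k)a_k^p.
	\]
	The claim follows, because $Z_t\leq(C+Q_J)Z_s$ by \eqref{eq:s1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, parts i) and ii)]
	\emph{Existence.} We use the classical theorem for smooth vector fields. If $g\in C_b^\infty$ and $\x$ is a $\G$-valued $\alpha'$-H\"older path with $\lfloor1/\alpha'\rfloor=N$, then for each initial value there is a path $Y$ with $|Y_t-E^g_{\X_{s,t}}(Y_s)|=O((t-s)^{(N+1)\alpha'})$. See \cite[Sections 2 and 3]{Dav08} or \cite[Chapter 8]{FriHai20} for $N\leq2$, and \cite[Theorem 10.14 and Corollary 10.15]{FriVic10} for the weakly geometric case. By Lemma \ref{lem:osc}, this applies to $\X$ and $g=f^\eps$. The resulting solutions satisfy \eqref{eq:apriori}, with $f^\eps$ in place of $f$, uniformly in $\eps$. So they are equicontinuous. As $f^\eps\to f$ in $C_b^{N-1}$, every uniform limit point satisfies \eqref{eq:apriori} and solves \eqref{eq:rde}.

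	\emph{Regularity.} For $1\leq l\leq N$, estimate \eqref{eq:apriori} gives
	\[
		\Big|Y_t-Y_s-\sum_{1\leq|v|<l}f_v(Y_s)\X^v_{s,t}\Big|\lesssim\hn{\X_{s,t}}^l+(t-s)^{1+2\kappa}.
	\]
	The right-hand side belongs to $B^{l\alpha;2}_{\Phi_{\beta/l},q/l}$, by \eqref{eq:orlicz} and $l\alpha\leq1$. The case $l=1$ says that $Y\in\BO$.

	\emph{Uniqueness.} Suppose that $Y\neq\tilde Y$ are two solutions to \eqref{eq:rde}. For large $j$, let $t_j$ be the first time at which $|Y-\tilde Y|=2^{-\kappa2^j}$. The times $t_j$ decrease, so the numbers $\tau_j=t_j-t_{j+1}>0$ are summable. Proposition \ref{prop:key} on $[t_{j+1},t_j]$ with $L=2^{j+1}$ gives, for large $j$,
	\begin{equation}\label{eq:time}
		2^j\lesssim\varphi(\tau_j)\sum_{k<2^{j+1}}\ell(1+k)a_k^p.
	\end{equation}
	Let $B_0=\{0\}$ and $B_i=\{k:2^{i-1}\leq k<2^i\}$ for $i\geq1$. If $i\leq j+1$, then $\ell(1+k)\lesssim2^{i\nu}w(j)$ on $B_i$. Also $\sum_{k\in B_i}a_k^p\leq2^{i(1-\nu)}\|a\|^p_{\ell^q(B_i)}$, by H\"older's inequality if $q>p$ and by monotonicity of $\ell^q$-norms if $q\leq p$. So the sum in \eqref{eq:time} is at most $C2^jw(j)d_j$, where
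	\[
		d_j=\sum_{i\leq j+1}2^{i-j}\|a\|^p_{\ell^q(B_i)},\qquad(d_j)\in\ell^{q/p}.
	\]
	Distinguishing the cases $\tau_j\geq j^{-2}$ and $\tau_j<j^{-2}$, we see that $\varphi(\tau_j)\lesssim(\tau_j+j^{-2})(\log j)^{p/\beta}$. Hence
	\[
		\big(w(j)(\log j)^{p/\beta}\big)^{-1}\lesssim(\tau_j+j^{-2})\,d_j.
	\]
	The right-hand side is a product of sequences in $\ell^1$ and $\ell^{q/p}$, so it lies in $\ell^\mu$. This contradicts \eqref{eq:osgood}.

	\emph{Continuity.} The solutions $Y^i$ satisfy \eqref{eq:apriori} uniformly in $i$ and are equicontinuous. Every limit point solves \eqref{eq:rde}, so $Y^i\to Y$ uniformly. Write $Y^i_t-Y^i_s=f(Y^i_s)(X^i_t-X^i_s)+S^i_{s,t}$, and define $S$ likewise from $Y$. The first term converges in $B^{\alpha;2}_{\Phi_\beta,q}$ by assumption. By \eqref{eq:apriori} and Lemma \ref{lem:osc}, there is $\gamma>\alpha$ with $|S^i_{s,t}|\lesssim(t-s)^\gamma$ uniformly in $i$. Since also $S^i\to S$ uniformly, we have $\sup_{s<t}|S^i_{s,t}-S_{s,t}|/(t-s)^{\gamma'}\to0$ for $\gamma'\in(\alpha,\gamma)$. So $S^i\to S$ in $B^{\alpha;2}_{\Phi_\beta,q}$ as well.
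\end{proof}

\section{Necessity of the Osgood condition}
\label{sec:sharp}

In this section, we assume that \eqref{eq:osgood} fails and prove part iii) of Theorem \ref{thm:main}. Constants are independent of the indices $i$, $j$, and $k$.

\subsection{Choice of parameters}

Let $W_j=w(j)(\log j)^{p/\beta}$. Put $L_j=2^{j-1}$ if $q>p$ and $L_j=1$ if $q\leq p$, and set
\[
	\tau_j=W_j^{-\mu},\qquad b_j=W_j^{(\mu-1)/p},\qquad A_j=b_jL_j^{-1/q}(\log j)^{1/\beta}.
\]
The sequence $(\tau_j)$ is nonincreasing and summable, so $\tau_j\leq1/j$ for large $j$. We have $(b_j)\in\ell^q$, since $b_j^q=\tau_j$ if $q<\infty$ and $b_j=1$ if $q=\infty$. As $w$ grows polynomially and $\tau_jb_j^pW_j=1$,
\begin{equation}\label{eq:param}
	|\log\tau_j|+|\log A_j|=O(j),\qquad L_j\tau_jA_j^p=\frac{L_j^{1-\nu}}{w(j)}\asymp\frac{2^j}{\ell(2^j)}.
\end{equation}
We consider only $j\geq j_0$ with $j_0$ large. Let $t_j=\sum_{i\geq j}\tau_i\leq1$ and $J_j=[t_{j+1},t_j]$.

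\subsection{The driving path}

Let the letters $\mathsf a^{\pm1}$ and $\mathsf b^{\pm1}$ denote the horizontal and vertical unit steps in $\Z^2$, and identify words with lattice paths. Define
\[
	\gamma_0=\mathsf b,\qquad\gamma_{k+1}=\mathsf a\gamma_k\mathsf a^{-1}\gamma_k^{-1},\qquad\gamma=\gamma_N,
\]
and let $\Gamma$ be the number of letters of $\gamma$. By induction, $\gamma$ is a loop in $[0,N]\times[0,1]$ which runs through the edge $\{N\}\times[0,1]$ exactly once, upwards. We call this edge \emph{special}. Being a commutator of weight $N+1$, the loop $\gamma$ has trivial signature in $G^{(N)}(\R^2)$.

Fix a power of two $K\geq8N$ with $K^p\geq K+\Gamma$, and let $\lambda_i=K^{-i}$. For a given $j$, let
\[
	i_0=2^j,\qquad i_1=2^j+L_j-1,\qquad\mathcal L_j=\{i_0,\dots,i_1\},\qquad V_i=\tau_jA_j^pK^{ip}.
\]
For $i\in\mathcal L_j$, we construct a word of level $i$ with $M_i$ letters. It is read as a path from the origin with steps of length $\lambda_i$. The word of level $i_0$ is $\gamma^P$. The word of level $i+1$ arises from that of level $i$ by replacing each letter $\mathsf e$ with
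\[
	\gamma^P\mathsf e^K.
\]
At each level $i$, the number $P$ is the least positive integer for which $M_i\geq V_i$.

We claim that $M_i\leq2V_i$. For $i=i_0$, this holds since $V_{i_0}\geq\Gamma$ by \eqref{eq:param}. In the induction step, $M_{i+1}=(K+P\Gamma)M_i$. If $P=1$, the claim follows from $K+\Gamma\leq K^p$. If $P>1$, it follows from the minimality of $P$ and from $K+P\Gamma\leq2(K+(P-1)\Gamma)$. Consequently, $M_{i+1}\leq2K^pM_i$, and the number $n_i$ of copies of $\gamma$ introduced at level $i$ satisfies
\begin{equation}\label{eq:ni}
	n_i\asymp M_i\asymp\tau_jA_j^p\lambda_i^{-p}.
\end{equation}

On $J_j$, let $X$ follow the word of level $i_1$ at constant speed. Each letter of level $i$ then corresponds to a time interval, called an \emph{$i$-cell}, of length $T_i=\tau_j/M_i$. By \eqref{eq:ni}, $\lambda_i\asymp A_jT_i^\alpha$. The construction has two properties.
\begin{enumerate}[label=(\alph*)]
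	\item The signature of $X$ over an $i$-cell, truncated at level $N$, equals that of the corresponding straight edge.
	\item During an $i$-cell, $X$ stays within distance $N\sum_{i'>i}\lambda_{i'}\leq\lambda_i/4$ of that edge in the maximum norm.
\end{enumerate}
Let $\x^j$ be the truncated signature path of $X$ on $J_j$. It starts and ends at the unit element, and we extend it by the unit element outside $J_j$. Let $\x=\x^j$ on $J_j$ for every $j$, and let $\x$ be the unit element at $0$ and on $[t_{j_0},1]$. Accordingly, $X=0$ at these times.

\begin{lemma}\label{lem:driver}
	The path $\x$ defines a weakly geometric rough path $\X\in\BOrp$.
\end{lemma}

\begin{proof}
	For $i<i_1$, an initial segment of an $i$-cell consists of at most $2K^p$ complete $(i+1)$-cells and an initial segment of one more. By (a) and a geometric sum, the oscillation of $\x^j$ over any $i$-cell is $O(\lambda_i)$. We deduce that, for $0\leq t-s\leq h$,
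	\begin{equation}\label{eq:three}
		d(\x^j_s,\x^j_t)\lesssim\min\{\lambda_{i_0},\ A_jh^\alpha,\ \lambda_{i_1}h/T_{i_1}\}.
	\end{equation}
	The first bound holds because $\x^j$ returns to the unit element after every $\Gamma$ cells of level $i_0$. The third holds because $X$ has speed $\lambda_{i_1}/T_{i_1}$. These two imply the second bound if $h>T_{i_0}$ or $h\leq T_{i_1}$. If $T_{i+1}<h\leq T_i$, then $[s,t]\cap J_j$ is covered by two $i$-cells, and $\lambda_i=K\lambda_{i+1}\lesssim A_jh^\alpha$. This proves \eqref{eq:three}. Its first bound shows that $\x$ is continuous at $0$, and hence on $[0,1]$.

	Let
	\[
		\mathcal K_j=[\log_2(1/T_{i_0}),\log_2(1/T_{i_1})],\qquad v_j(k)=2^{-\min\{\alpha,1-\alpha\}\operatorname{dist}(k,\mathcal K_j)}.
	\]
	Since $\lambda_i\asymp A_jT_i^\alpha$, the right-hand side of \eqref{eq:three} at $h=2^{-k}$ is $O(A_j2^{-k\alpha}v_j(k))$. For any $h$, the function $d(\x^j_\cdot,\x^j_{\cdot+h})$ vanishes outside a set of measure $2\tau_j\leq2/j$. Moreover, $d(\x_s,\x_t)\leq\sum_jd(\x^j_s,\x^j_t)$. So \eqref{eq:orlicz} gives
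	\begin{equation}\label{eq:uk}
		2^{k\alpha}\omega(\x,2^{-k})\lesssim\sum_jA_j(\log j)^{-1/\beta}v_j(k)=\sum_jb_jL_j^{-1/q}v_j(k).
	\end{equation}
	The interval $\mathcal K_j$ has length $O(L_j)$. By \eqref{eq:param}, $\log_2(1/T_i)=ip\log_2K+O(j)$, and $2^j\leq i\leq\frac32\cdot2^j$ on $\mathcal L_j$. So the intervals $\mathcal K_j$ are at mutual distance at least $1$ if $j_0$ is large. Therefore
	\[
		\sum_jv_j(k)\lesssim1,\qquad\sum_kv_j(k)^e\lesssim_eL_j\quad(e>0).
	\]
	If $q=\infty$, the first inequality shows that \eqref{eq:uk} is bounded. If $q<\infty$, the $q$-th power of \eqref{eq:uk} is at most $C\sum_jb_j^qL_j^{-1}v_j(k)^{\min\{1,q\}}$, by subadditivity for $q\leq1$ and by Jensen's inequality for $q>1$. Summing over $k$ gives $[\x]_{\BO}^q\lesssim\sum_jb_j^q<\infty$.
\end{proof}

\subsection{The vector field and the two solutions}

Choose smooth functions $\chi_1,\chi_2,\chi_3$ on $\R$ as follows.
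\begin{itemize}
	\item $\chi_1$ is $K$-periodic, equals $1$ on $[N-\frac14,N+\frac14]$, and vanishes within distance $\frac14$ of every integer not congruent to $N$ modulo $K$.
	\item $\chi_2\geq0$ is $K$-periodic, is supported in $(\frac14,\frac34)+K\Z$, and satisfies $\int_0^1\chi_2=1$.
	\item $\chi_3$ has compact support, and $\chi_3(x)=x$ for $|x|\leq1$.
\end{itemize}
For $z=(z^1,z^2)$, put $g_i(z)=\chi_1(z^1/\lambda_i)\chi_2(z^2/\lambda_i)$. The next lemma shows that the one-form $\lambda_i^{-1}g_i\dd z^2$ counts the loops of level $i$ and does not see those of any other level.

\begin{lemma}\label{lem:count}
	If $i\notin\mathcal L_j$, then $g_i(X)\dot X^2=0$ almost everywhere on $J_j$. If $i\in\mathcal L_j$, then
	\[
		H_i(t)=\lambda_i^{-1}\int_{t_{j+1}}^tg_i(X)\dd X^2
	\]
	satisfies $0\leq H_i\leq n_i$ on $J_j$ and $H_i(t_j)=n_i$.
\end{lemma}

\begin{proof}
	If $i<i_0$, then (b) gives $|X^2|\leq(N+\frac14)\lambda_{i_0}\leq\lambda_i/4$, so $\chi_2(X^2/\lambda_i)=0$. If $i>i_1$, then $\dot X^2=0$ on horizontal steps. On vertical steps $X^1/\lambda_i\in K\Z$, so $\chi_1(X^1/\lambda_i)=0$.

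	Let $i\in\mathcal L_j$. The word of level $i$ consists of $n_i$ copies of $\gamma$ based at points of $K\lambda_i\Z^2$, and of straight runs between neighbouring points of this lattice. So its only vertical edges with abscissa in $\lambda_i(N+K\Z)$ are the $n_i$ special ones. By (b), $\chi_2(X^2/\lambda_i)=0$ on every horizontal $i$-cell, and $\chi_1(X^1/\lambda_i)=0$ on every vertical $i$-cell that is not special. On a special cell, $\chi_1(X^1/\lambda_i)=1$, and $X^2/\lambda_i$ moves from $0$ to $1$ within $[-\frac14,\frac54]$, up to a shift in $K\Z$. The increment of $H_i$ from the start of the cell is therefore $\int_0^x\chi_2$, where $x$ is the current shifted value of $X^2/\lambda_i$. It stays in $[0,1]$ and ends at $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part iii)]
	Let $y_j=K^{-2^{j+1}}$, and define
	\[
		c_j=\frac{\log(y_j/y_{j+1})}{\sum_{i\in\mathcal L_j}\lambda_i^pn_i}.
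	\]
	By \eqref{eq:ni} and \eqref{eq:param}, $c_j\asymp2^j/(L_j\tau_jA_j^p)\asymp\ell(2^j)$. For $(z,x)\in\R^2\times\R$, set
	\[
		G(z,x)=\sum_{j\geq j_0}c_j\sum_{i\in\mathcal L_j}\lambda_i^p\,g_i(z)\,\chi_3(x/\lambda_i),\qquad
		f(z,x)=\begin{pmatrix}1&0\\0&1\\0&G(z,x)\end{pmatrix}.
	\]
	The term of $G$ with index $i$ has $C^l$-norm at most $C_l\,\ell(2^j)\lambda_i^{p-l}\leq C_l\lambda_i^{-l}\sigma(\lambda_i)$. The $\lambda_i$ are distinct powers of two, so $f\in\Cs$ by Lemma \ref{lem:series}.

	Define $U_0=0$, $U=y_{j_0}$ on $[t_{j_0},1]$, and
	\[
		U_t=y_{j+1}\exp\Big(c_j\sum_{i\in\mathcal L_j}\lambda_i^pH_i(t)\Big),\qquad t\in J_j.
	\]
	By Lemma \ref{lem:count} and the choice of $c_j$, we have $U_{t_j}=y_j$ and $y_{j+1}\leq U\leq y_j$ on $J_j$. Thus $U$ is continuous on $[0,1]$. Since $y_j\leq\lambda_i$ for $i\in\mathcal L_j$, we have $\chi_3(U/\lambda_i)=U/\lambda_i$ on $J_j$ for these $i$. The other indices do not contribute to $G(X,U)\dot X^2$, again by Lemma \ref{lem:count}. Hence, almost everywhere on $J_j$,
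	\[
		G(X,U)\dot X^2=c_jU\sum_{i\in\mathcal L_j}\lambda_i^p\dot H_i=\dot U.
	\]
	Also $G(z,0)=0$. So both $(X,U)$ and $(X,0)$ solve the ordinary differential equation $\dot Y=f(Y)\dot X$ on every interval $[t_j,1]$.

	On such an interval, $X$ is Lipschitz and $\X$ is its signature. As $f\in C^1_b\cap C_b^{N-1}$, both paths satisfy $Y_t-E^f_{\X_{s,t}}(Y_s)=O((t-s)^2)$ there. They are therefore solutions on $[t_j,1]$ in the sense of Definition \ref{def:sol}. By Lemmas \ref{lem:driver} and \ref{lem:apriori}, they satisfy \eqref{eq:apriori} with a constant independent of $j$. By continuity, \eqref{eq:apriori} extends to $s=0$. Thus $(X,U)$ and $(X,0)$ are two different solutions to \eqref{eq:rde} with $y=0$.
\end{proof}

\end{document}
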